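\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{qu*}{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\id{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{On Schinzel's irreducibility problem: \\ Sieving out the non-linear factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1967, motivated by a question of Tur\'an, Schinzel suggested that every $f\in\Z[x]$ with $f(0)\ne0$ can be made irreducible by adding a single term $\pm x^n$. He linked this problem to the question of Erd\H{o}s and Selfridge on odd covering systems, which remains open. We prove Schinzel's statement for every $f$, up to a factor dividing $x^2-1$. In particular, it holds exactly whenever $f(1),f(-1)\notin\{\pm1\}$. It follows that every integer polynomial is within distance $2$ of one that is irreducible up to such a factor, and this constant is best possible. The main new tool is a version of the distortion method in which the mass of a fibre is a strictly concave function of the proportion removed from it.
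\end{abstract}

\maketitle

\section{Introduction}

The \emph{distance} between two polynomials is the sum of the absolute values of the coefficients of their difference. In the 1960s Tur\'an (see~\cite{Sch}) asked whether every $f\in\Z[x]$ is within bounded distance of an integer polynomial of no larger degree that is irreducible (here, and throughout, over~$\Q$). Schinzel~\cite{Sch70} showed that distance $3$ suffices if the degree is unrestricted; see also Banerjee and Filaseta~\cite{BF}. He had earlier~\cite{Sch} proposed the following question, a positive answer to which would reduce this constant to $2$.

\begin{qu*}
Let $f\in\Z[x]$ with $f(0)\ne0$. Is $f(x)\pm x^n$ irreducible for some $n$ and some choice of sign?
\end{qu*}

The difficulty lies in the cyclotomic factors. Each of these appears for an arithmetic progression of values of $n$, and the progressions might form a \emph{covering system}, in the sense of Erd\H{o}s~\cite{E50}: their union might be $\Z$. Schinzel showed that this obstruction would disappear if no covering system had distinct odd moduli greater than~$1$. Whether such a system exists is the Erd\H{o}s--Selfridge problem.

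Building on Hough's solution of the minimum modulus problem~\cite{H}, Hough and Nielsen~\cite{HN} proved that the least common multiple $Q$ of the moduli of such a system is divisible by $3$. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} then introduced the distortion method, and showed that $9\mid Q$ or $15\mid Q$. They also proved that in every covering system one modulus divides another, a conjecture which had arisen from Schinzel's work on polynomials. Recently Dai, Li, Li and Yi~\cite{DLLY} showed that $45\mid Q$, and that some modulus is at most $9$.

The aim of this paper is to make progress on Schinzel's question without first solving the Erd\H{o}s--Selfridge problem. Our main theorem shows that all of the non-linear cyclotomic factors can be avoided simultaneously, for every $f$.

\begin{theorem}\label{thm:main}
Let $f\in\Z[x]$, with $f(0)\ne0$ and $f\ne\pm1$. There exist $\eps\in\{\pm1\}$, a monic divisor $c(x)$ of $x^2-1$, and an infinite arithmetic progression of positive integers $n$ for which
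\[
 f(x)-\eps x^n=c(x)g_n(x)
\]
with $g_n\in\Z[x]$ irreducible.
\end{theorem}

Note that $c=1$ if neither $f(1)$ nor $f(-1)$ is equal to $\pm1$, so the question has a positive answer for all such $f$. We also obtain the following statement about Tur\'an's problem.

\begin{corollary}\label{cor:Turan}
Every $f\in\Z[x]$ is within distance $2$ of infinitely many polynomials $cg$, where $c$ is a monic divisor of $x^2-1$ and $g\in\Z[x]$ is irreducible. The constant $2$ cannot be reduced. If $f(0)=0$ and $f(1)f(-1)\notin\{0,-4\}$, then we may take $c=1$.
\end{corollary}

We are unable to remove the factor $c$ in general, so Schinzel's question is not settled here when $f(1)$ or $f(-1)$ is $\pm1$. Nor do we resolve the Erd\H{o}s--Selfridge problem.

The proof has two ingredients. The first is a modification of the sieve of~\cite{BBMST} that tolerates a considerably larger second moment. For moduli whose prime factors are at least $5$, $7$ and $11$, the thresholds $1.26$, $3.00$ and $5.86$ of~\cite[Table~1]{BBMST} become $2.15$, $5.30$ and $10.37$, and the required calculation can be done by hand. The second is to treat the sign $\eps$ as part of the $2$-adic coordinate of the sieve. This gives an initial measure whose second moment is at most $56/27<2.15$.

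In Section~\ref{sec:sieve} we describe one step of the sieve, and in Section~\ref{sec:general} we deduce a general non-covering criterion. In Section~\ref{sec:cyc} we translate cyclotomic factors into congruences, and in Section~\ref{sec:initial} we study the initial measure. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:Turan} are completed in Section~\ref{sec:proof}.

\section{The Sieve}\label{sec:sieve}

Let $\Omega$ be a finite set, which will represent the coordinates already revealed. A \emph{system} $\cA$ over $\Omega$ is a finite list of triples $(E,r,k)$, where $E\subseteq\Omega$, $r\in\Z$, and the \emph{modulus} $k$ is an integer greater than $1$. Such a triple \emph{covers} $(x,n)\in\Omega\times\Z$ if $x\in E$ and $n\equiv r\pmod k$. Write $\tau_k(x)$ for the number of triples of modulus $k$ with $x\in E$. Given a measure $\nu$ on $\Omega$, define the \emph{energy}
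\[
 \Gamma(\cA,\nu):=\max_{k>1}\int\tau_k^2\,d\nu.
\]

\subsection{An outline of the method}

As in~\cite{H,BBMST}, we reveal the primes in increasing order. Suppose that a proportion $\alpha$ of a fibre is removed at the prime $q$. In~\cite{BBMST} the measure of each surviving point is multiplied by $\min\{(1-\alpha)^{-1},(1-\delta)^{-1}\}$. For $\delta=1/2$ this loses at most a proportion $\alpha^2$ of the mass, and the bound on the second moment grows by a factor of about $1+6/q$.

We will instead multiply by $1+\alpha$. The loss is still $\alpha^2$, but now a fibre in which the distortion is large has necessarily lost mass. These two effects can be set against each other, and the energy grows by a factor of only about $1+3/q$, as it would for the uniform measure. The smaller distortion in lightly covered fibres was also exploited in~\cite{DLLY}, by means of a convex comparison.

\subsection{The measure $\nu'$}

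Fix a prime $q\ge5$, and choose $\gamma$ so that no modulus of $\cA$ is divisible by $q^{\gamma+1}$. Set $\Omega'=\Omega\times(\Z/q^\gamma\Z)$. Let $B\subseteq\Omega'$ be the set covered by the triples whose modulus is a power of $q$, and let $\alpha(x)$ be the proportion of the fibre above $x$ that lies in $B$. Define
\[
 \nu'(x,y):=\begin{cases}0,&\text{if }(x,y)\in B;\\
 \big(1+\alpha(x)\big)q^{-\gamma}\nu(x),&\text{otherwise.}\end{cases}
\]
Each remaining triple has the form $(E,r,kq^j)$, where $k>1$, $q\nmid k$ and $j\ge0$. Replacing it by $\big(E\times\{y\equiv r \bmod q^j\},r,k\big)$ gives a system $\cA'$ over $\Omega'$. By the Chinese Remainder Theorem, if $\cA'$ leaves a point uncovered above the support of $\nu'$, then $\cA$ leaves a point uncovered above the support of $\nu$.

We will need the following elementary inequality.

\begin{lemma}\label{lem:ineq}
Let $q\ge5$, $K=q+1$ and $\eta=4K/(K+1)$. For every $\alpha\in[0,1]$,
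\[
 \frac{K(1+\alpha)^2}{1+K\alpha^2}\le q(1-\alpha)+\eta.
\]
\end{lemma}

\begin{proof}
Since $\eta(1+K\alpha^2)=4K\alpha^2+\eta(1-\alpha^2)$, we have
\[
 (1+K\alpha^2)\big(q(1-\alpha)+\eta\big)-K(1+\alpha)^2
 =(1-\alpha)\big(qK\alpha^2-(3K-\eta)\alpha+\eta-1\big).
\]
As $24/7\le\eta<4$, we have $(3K-\eta)^2<9q^2<4qK(\eta-1)$, so the quadratic factor is positive.
\end{proof}

The next lemma is the key step. Set
\[
 \lambda(q):=1+\frac1{q+1}+\frac{2(q+1)(q+4)}{(q+2)(q-1)^2}.
\]

\begin{lemma}\label{lem:step}
If $\Gamma=\Gamma(\cA,\nu)$, then
\[
 \nu'(\Omega')\ge\nu(\Omega)-\frac{\Gamma}{(q-1)^2}
 \qquad\text{and}\qquad
 \Gamma(\cA',\nu')\le\lambda(q)\,\Gamma.
\]
\end{lemma}

\begin{proof}
The fibre above $x$ has mass $(1-\alpha(x)^2)\nu(x)$, and $\alpha\le\sum_{j\ge1}q^{-j}\tau_{q^j}$ by the union bound. Since $\int\tau_k\tau_\ell\,d\nu\le\Gamma$ for all $k,\ell>1$, by the Cauchy--Schwarz inequality, the first claim follows.

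For the second, fix $k>1$ with $q\nmid k$, and $x\in\Omega$. Write $\alpha=\alpha(x)$, $a=\tau_k(x)$ and $b_j=\tau_{kq^j}(x)$, and set
\[
 S=\sum_{j\ge1}q^{-j}b_j\qquad\text{and}\qquad W=\sum_{i,j\ge1}q^{-\max\{i,j\}}b_ib_j.
\]
Comparing terms shows that $qS^2\le W$. The counting function of $\cA'$ is $\tau_k'(x,y)=a+T(y)$, where $T$ is a sum of indicator functions of residue classes, exactly $b_j$ of which have modulus $q^j$. The uniform average of $T$ is $S$, and that of $T^2$ is at most $W$. As $2aT+T^2\ge0$, the contribution of the fibre to $\int(\tau_k')^2\,d\nu'$ is at most $\nu(x)$ times
\begin{equation}\label{eq:fibre}
 (1-\alpha^2)a^2+(1+\alpha)(2aS+W).
\end{equation}
By the AM--GM inequality and Lemma~\ref{lem:ineq},
\begin{align*}
 2(1+\alpha)aS&\le\Big(\alpha^2+\frac1K\Big)a^2+\frac{K(1+\alpha)^2}{1+K\alpha^2}\,S^2\\
 &\le\Big(\alpha^2+\frac1K\Big)a^2+(1-\alpha)W+\eta S^2.
\end{align*}
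Hence~\eqref{eq:fibre} is at most $(1+1/K)a^2+2W+\eta S^2$, which no longer involves $\alpha$. Finally,
\[
 \int a^2\,d\nu\le\Gamma,\qquad \int S^2\,d\nu\le\frac{\Gamma}{(q-1)^2},\qquad
 \int W\,d\nu\le\Gamma\sum_{j\ge1}\frac{2j-1}{q^j}=\frac{(q+1)\Gamma}{(q-1)^2},
\]
and $2(q+1)+\eta=2(q+1)(q+4)/(q+2)$, as required.
\end{proof}

\section{A general theorem}\label{sec:general}

Write $p_i$ for the $i$th prime, and for $i\ge3$ define
\[
 u_i:=\sum_{j\ge i}\frac1{(p_j-1)^2}\prod_{i\le\ell<j}\lambda(p_\ell).
\]
We will see in Lemma~\ref{lem:tail} that this series converges. Note that
\begin{equation}\label{eq:rec}
 u_i=\frac1{(p_i-1)^2}+\lambda(p_i)u_{i+1}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $i\ge3$, let $\nu$ be a measure on $\Omega$, and let $\cA$ be a system over $\Omega$ whose moduli have no prime factor less than $p_i$. If
\[
 u_i\cdot\Gamma(\cA,\nu)<\nu(\Omega),
\]
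then some $(x,n)\in\Omega\times\Z$ with $\nu(x)>0$ is not covered by $\cA$.
\end{theorem}

\begin{proof}
Perform a step of the sieve with $q=p_i$. By Lemma~\ref{lem:step} and~\eqref{eq:rec},
\[
 u_{i+1}\Gamma(\cA',\nu')\le\Big(u_i-\frac1{(q-1)^2}\Big)\Gamma(\cA,\nu)<\nu'(\Omega'),
\]
so the hypotheses hold for $\cA'$ and $\nu'$, with $i+1$ in place of $i$. After finitely many steps the system is empty and the measure is still non-zero, and the theorem follows.
\end{proof}

\subsection{Bounding the constants $u_i$}

Since $\lambda(q)\le1+\frac1{q+1}+\frac2{q-1}+\frac8{(q-1)^2}$, and
\[
 \frac3{q-3}-\frac2{q-1}-\frac1{q+1}=\frac4{(q-1)(q-3)}+\frac4{(q+1)(q-3)}\ge\frac8{(q-1)^2},
\]
we have
\begin{equation}\label{eq:lambda}
 \lambda(q)\le1+\frac3{q-3}.
\end{equation}
The following estimate is modelled on~\cite[Theorem~6.1]{BBMST}. It uses the theorem of Dusart~\cite{D} that $p_i\ge i(\log i+\log\log i-1)$ for all $i\ge2$.

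\begin{lemma}\label{lem:tail}
If $k\ge13$, then $u_{k+1}\le U_k:=k^{-1}(\log k+\log\log k-3/2)^{-2}$.
\end{lemma}

\begin{proof}
By backward induction on the partial sums, it suffices to show that $U_{i-1}\ge(p_i-1)^{-2}+\lambda(p_i)U_i$ for each $i\ge14$. Set $s=\log(i-1)+\log\log(i-1)-1$ and $t=s-1/2$, and note that $t\ge2$. Since $\log i\ge\log(i-1)+1/i$, Dusart's bound and~\eqref{eq:lambda} give
\[
 p_i-1\ge is,\qquad\lambda(p_i)\le1+\frac3{(i-1)s}\qquad\text{and}\qquad U_i\le\frac1{t(it+2)}.
\]
Substitute these bounds, and multiply by $(i-1)t(it+2)$. As $(i-1)(it+2)\le i^2t$, it remains to check that
\[
 1+\frac2t\ge\frac{t^2}{s^2}+\frac3s=1+\frac2s+\frac1{4s^2},
\]
and this holds because $2/t-2/s=1/(st)$.
\end{proof}

Since $p_{47}=211$ and $U_{46}<0.001614$, applying~\eqref{eq:rec} to the primes from $199$ down to $5$ gives the bounds in Table~\ref{t:1}.

\begin{table}[ht]
\[\begin{array}{c|c||c|c}
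 p_i&u_i\le&p_i&u_i\le\\ \hline
 211&0.001614&17&0.043773\\
 151&0.002351&13&0.063491\\
 101&0.003846&11&0.096365\\
 53&0.008477&7&0.188536\\
 29&0.019984&5&0.464262
\end{array}\]
\caption{Bounds obtained by using~\eqref{eq:lambda} for $p_i\ge17$ and the formula for $\lambda(p_i)$ for $p_i\le13$, rounding up at each step.}\label{t:1}
\end{table}

We mention two immediate consequences for covering systems with moduli greater than~$1$. First, taking $\Omega$ to be a point shows that if each modulus is used at most twice (respectively, three times), then some modulus has a prime factor at most $5$ (respectively,~$7$). Second, for distinct odd moduli, let $\nu$ be the uniform probability measure on $\Z/3^\gamma\Z$, restricted to the points outside the progressions whose modulus is a power of $3$. Then $\nu(\Omega)\ge1/2$ and
\[
 \Gamma\le\nu(\Omega)+\sum_{j\ge1}(2j+1)3^{-j}\le5\nu(\Omega).
\]
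As $5u_4<1$, we recover the result of~\cite{DLLY} that some modulus is divisible by~$5$.

\section{Cyclotomic factors}\label{sec:cyc}

From now on, fix $f$ as in Theorem~\ref{thm:main}. We will use the following theorem of Schinzel, in the form stated in~\cite[Theorem~1.2, Corollary~1.3, and the remark preceding them]{SSS}; see also~\cite{FFK}.

\begin{theorem}\label{thm:Sch}
Let $\eps\in\{\pm1\}$, and let $n$ be sufficiently large. The polynomial obtained from $f(x)-\eps x^n$ by removing its cyclotomic factors is irreducible, unless $\eps f$ is a $p$th power in $\Q(x)$ for some prime $p\mid n$, or $4\mid n$ and $-\eps f$ is $4$ times a fourth power in $\Q(x)$.
\end{theorem}

Let $\Phi_m$ be the $m$th cyclotomic polynomial, and let $\zeta_m=e^{2\pi i/m}$. Let $M$ be the set of $m$ such that $\Phi_m\mid f-\eps x^n$ for some pair $(\eps,n)$, and let $C_m$ be the set of these pairs, extended periodically to all $n\in\Z$. The set $M$ is finite, since each such $\Phi_m$ divides the non-zero Laurent polynomial $f(x)f(1/x)-1$.

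Choose $t\ge2$ such that no element of $M$ is divisible by $2^{t+1}$, and set
\[
 G:=\{\pm1\}\times\Z/2^t\Z.
\]
For $0\le a\le t$, a \emph{class of level} $a$ is a non-empty set of the form $\{(\eps,n)\in G:\eps\zeta_{2^a}^{\,n}=w\}$. Let $m=2^au\in M$, with $u$ odd. A root of unity is uniquely the product of one of $2$-power order and one of odd order. Evaluating at $\zeta_{2^a}\zeta_u$ therefore shows that
\[
 C_m=\big\{(\eps,n):(\eps,n)\in Y_m\text{ and }n\equiv r_m \bmod u\big\}
\]
for some class $Y_m$ of level $a$ and some residue $r_m$. These sets satisfy the following compatibility conditions, the idea of which is due to Schinzel~\cite{Sch}.

\begin{lemma}\label{lem:compat}
\begin{itemize}
\item[$(a)$] If $m,3^jm\in M$, then $C_{3^jm}\subseteq C_m$.
\item[$(b)$] If $m,m'\in M$ have the same odd part $u$, then $r_m\equiv r_{m'}\pmod u$.
\item[$(c)$] The parity of $n$ is constant on the union of the sets $C_{2^a}$ with $a\ge2$, and $n \bmod 4$ is constant on the union of those with $a\ge3$.
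\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\Phi_m$ divides $\Phi_{p^jm}$ modulo $p$, for every prime $p$. Thus if $(\eps,n)\in C_{3^jm}$, then $(f(\zeta_m)-\eps\zeta_m^n)/3$ is an algebraic integer. If also $m\in M$, then its conjugates have absolute value at most $2/3$, so it is zero. This proves $(a)$. In $(b)$, both $\zeta_u^{r_m}$ and $\zeta_u^{r_{m'}}$ are congruent to $f(\zeta_u)$ modulo $2$. As $u$ is odd, the conjugates of their difference have absolute value less than $2$, so they are equal. Finally, if $(\eps,n)\in C_{2^a}$ then $f\equiv x^n$ modulo the ideal $(2,x^{2^{a-1}}-1)$, and this gives~$(c)$.
\end{proof}

\section{The initial measure}\label{sec:initial}

Divide $G$ into four \emph{quarters} according to $(\eps,n\bmod2)$, and into eight \emph{cells} according to $(\eps,n\bmod4)$. By Lemma~\ref{lem:compat}$(c)$, the classes $Y_{2^a}$ with $a\ge2$ all have the same parity of $n$. Call the other parity \emph{good}, choosing arbitrarily if there are no such classes. For some $n_0$ that is not of good parity, the classes $Y_{2^a}$ with $a\ge3$ lie in the two cells $(\pm1,n_0)$. The class $Y_4$, if it exists, meets only one of the cells $(\pm1,n_0+2)$.

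It follows that there is a cell $F$, not of good parity, which misses every $Y_{2^a}$ with $a\ge2$. Let $H_+$ and $H_-$ be the two good quarters. Define $\rho$ to be the measure of total weight $5$ that is uniform on the five cells of $H_+\cup H_-\cup F$. The following facts are immediate from the definition of a class.

\begin{itemize}
\item[(G1)] A class of level $0$ or $1$ is the union of two quarters, exactly one of which is good. A class of level $0$ and a class of level $1$ share exactly one quarter. The sum of their weights, the weight of their intersection, and the weight of their union are therefore $(6,1,5)$, $(5,2,3)$ or $(4,0,4)$.
\item[(G2)] A class of level $a\ge2$ consists of two pieces, $(\eps,n \bmod 2^a)$ and $(-\eps,n+2^{a-1} \bmod 2^a)$. If it has good parity, then it has weight $2^{2-a}$ in each of $H_+$ and $H_-$. Otherwise its total weight is at most $2^{2-a}$.
\item[(G3)] A good class of level $2$ contains exactly one piece of each good class of higher level, and misses the other.
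\end{itemize}

A \emph{labelled family} consists of at most one class of each level, each carrying an integer label $j\ge0$. Write $Z_j$ for the union of the classes with label $j$. Set $\sigma_0=\sigma_1=3$ and $\sigma_a=2^{3-a}$ for $a\ge2$. A class of level $a$ has weight at most $\sigma_a$, and $\sum_a\sigma_a=10$, so
\[
 D:=10-\sum_j\rho(Z_j)\ge0.
\]

\begin{lemma}\label{lem:family}
Every labelled family has the following properties.
\begin{itemize}
\item[$(a)$] $\rho(Z_0\cap Z_1)\le1+D$.
\item[$(b)$] $\rho\big(G\setminus\bigcup_jZ_j\big)\le2D$.
\item[$(c)$] $\sum_{j\ge1}3^{-j}\rho(Z_j)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_a$ be the weight of the part of the class of level $a$ that lies in no class of lower level with the same label; set $v_a=0$ if there is no class of level $a$. Then $D=d+d'$, where
\[
 d=6-v_0-v_1\qquad\text{and}\qquad d'=\sum_{a\ge2}(\sigma_a-v_a).
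\]
Discard each class of level $a\ge2$ with $v_a\le\sigma_a/2$, and let $Z_j^*$ be the union of the remaining classes with label $j$. Since $v_a\le\sigma_a-v_a$ for each discarded class,
\begin{equation}\label{eq:discard}
 \sum_j\rho(Z_j\setminus Z_j^*)\le d'.
\end{equation}
By (G1) and (G2), a class of level at least $2$ is discarded if it is not good, or if it shares its label with a class of level $0$ or $1$. By (G3), a class of level at least $3$ is also discarded if it shares its label with a good class of level $2$. Hence each non-empty $Z_j^*$ is of one of three types:
\begin{itemize}
\item[(I)] a union of one or two classes of level at most $1$;
\item[(II)] a good class of level $2$;
\item[(III)] a union of good classes of level at least $3$.
\end{itemize}
A set of type (II) or (III) misses $F$, and has weight at most $1$ in each of $H_+$ and $H_-$.

To prove $(a)$, it suffices by~\eqref{eq:discard} to show that $w:=\rho(Z_0^*\cap Z_1^*)\le1+d$. If both sets have type (I), then this follows from (G1). Suppose that exactly one has type (I). If it is a single class then $w\le1$, and if it is a union of two classes then $w\le2$ and $d\ge1$. If the types are (II) and (III), then $w\le\frac12\sum_{a\ge3}\sigma_a=1$, by (G3). If both have type (III), then their weights sum to at most $2$, so again $w\le1$.

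Part $(b)$ follows from (G1) if levels $0$ and $1$ are both present. Otherwise $d\ge3$, and it is trivial.

For $(c)$, suppose first that $\rho(Z_1^*)\le3$. By~\eqref{eq:discard}, the sum is at most
\[
 \frac{10-D}9+\frac29\,\rho(Z_1)\le\frac{10-D}9+\frac29\min\{5,3+D\}\le2.
\]
If $\rho(Z_1^*)>3$, then the classes of levels $0$ and $1$ both have label $1$. In this case $\sum_{j\ge2}\rho(Z_j)\le4-d'$ and $\rho(Z_2)\le2+d'$, so the sum is at most
\[
 \frac53+\frac{4-d'}{27}+\frac2{27}\min\{2+d',4-d'\}\le2.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We can now apply the sieve to the sets $C_m$.

\begin{prop}\label{prop:avoid}
There exists a pair $(\eps,n)$ that lies in no $C_m$ with $m\ge3$. If $f$ or $-f$ is a square in $\Q(x)$, then $n$ may be taken to be odd.
\end{prop}

\begin{proof}
Let $M'$ consist of those $m\in M\setminus\{1,2\}$ such that $m/3^j\notin M\setminus\{1,2\}$ for every $j\ge1$. By Lemma~\ref{lem:compat}$(a)$, it suffices to avoid the sets $C_m$ with $m\in M'$. For each $k$ coprime to $6$ and each $a$, there is at most one $j$ with $2^a3^jk\in M'$. Giving the class $Y_{2^a3^jk}$ the label $j$, we obtain a labelled family for each $k$; denote its sets by $Z_j(k)$. By Lemma~\ref{lem:compat}$(b)$, the conditions to be avoided are
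\[
 (\eps,n)\in Z_j(k)\qquad\text{and}\qquad n\equiv r(j,k)\pmod{3^jk},
\]
with a single residue $r(j,k)$ for each pair $(j,k)$.

Let $\Omega=G\times\Z/3^\gamma\Z$, where $\gamma$ is at least as large as every label, and set
\[
 E_{j,k}:=Z_j(k)\times\big\{y\equiv r(j,k) \bmod 3^j\big\}.
\]
Let $\cA$ be the system of triples $(E_{j,k},r(j,k),k)$ with $k>1$ and $Z_j(k)\ne\emptyset$. Let $\nu$ be the product of $\rho$ with the uniform probability measure on $\Z/3^\gamma\Z$, restricted to the complement of $\bigcup_jE_{j,1}$. We need to find an uncovered point above the support of $\nu$.

Since $1,2\notin M'$, the choice of $\rho$ gives $\rho(Z_0(1))=0$. Hence, by Lemma~\ref{lem:family}$(c)$,
\begin{equation}\label{eq:mass}
 \nu(\Omega)\ge5-2=3.
\end{equation}
Moreover, for each $z$ in the support of $\rho$, the surviving proportion $\mu(z)$ of the fibre above $z$ is at least $1-\sum_{j\ge1}3^{-j}=1/2$.

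To bound the energy, fix $k>1$, and write $J(z)=\{j:z\in Z_j(k)\}$. Let $e(z)$ be the integral of $\tau_k(z,\cdot)^2$ over the surviving part of the fibre. Expand the square, and group the pairs of labels according to their larger element. The least element of $J(z)$ contributes at most $\mu(z)$. Each other $j\in J(z)$ contributes at most $(2j+1)3^{-j}$, which equals $1$ if $j=1$, and is at most $5/9$ if $j\ge2$. If $J(z)$ is empty, then $e(z)-\mu(z)\le-1/2$. Thus, in all cases,
\begin{equation}\label{eq:e}
 e(z)-\mu(z)\le\frac59\big(|J(z)|-1\big)+\frac49\,\id\big[0,1\in J(z)\big]+\frac1{18}\,\id\big[J(z)=\emptyset\big].
\end{equation}
Integrating with respect to $\rho$, and using Lemma~\ref{lem:family}$(a)$ and $(b)$, we obtain
\[
 \int\tau_k^2\,d\nu-\nu(\Omega)\le\frac59(5-D)+\frac49(1+D)+\frac D9=\frac{29}9.
\]
By~\eqref{eq:mass}, it follows that $\Gamma(\cA,\nu)\le\frac{56}{27}\,\nu(\Omega)$. The moduli of $\cA$ have no prime factor less than $p_3=5$, and $\frac{56}{27}u_3<0.97$ by Table~\ref{t:1}. Theorem~\ref{thm:general} and the Chinese Remainder Theorem now give the required pair.

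Finally, suppose that $f=\pm g^2$, where $g\in\Z[x]$ by Gauss's lemma. If $4\mid m$ and $(\eps,n)\in C_m$, then $g(\zeta_m)$ is a root of unity in $\Q(\zeta_m)$, and so is a power of $\zeta_m$. As $-1$ is an even power of $\zeta_m$, it follows that $n$ is even. We therefore repeat the argument with $\rho$ replaced by the uniform measure of total weight $4$ on the odd cells. Every class of level at least $2$ in our families now has weight zero, and those of levels $0$ and $1$ have weight $2$. Hence $\nu(\Omega)\ge4-4/3=8/3$. The right-hand side of~\eqref{eq:e} is at most $1$, and is positive only on a set of weight at most $2$. Thus $\Gamma(\cA,\nu)\le\nu(\Omega)+2\le\frac74\nu(\Omega)$, and Theorem~\ref{thm:general} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\eps,n_0)$ be given by Proposition~\ref{prop:avoid}. Let $P$ be the product of the finitely many odd primes $p$ for which $f$ is a $p$th power, and let $L$ be the least common multiple of $2$ and the elements of $M$ coprime to $P$. Consider the large integers $n$ with
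\[
 n\equiv n_0\pmod L\qquad\text{and}\qquad n\equiv1\pmod P.
\]
These are coprime to $P$, and are odd if $\pm f$ is a square, so neither of the exceptions in Theorem~\ref{thm:Sch} occurs.

We claim that $(\eps,n)\notin C_m$ for every $m\in M$ with $m\ge3$. If $m$ is coprime to $P$, then this holds by the choice of $n_0$. Suppose instead that a prime $p$ divides both $m$ and $P$, so that $f=g^p$ for some $g\in\Z[x]$. If $f(\zeta_m)=\eps\zeta_m^n$, then $g(\zeta_m)=\pm\zeta_m^r$ for some $r$, and hence $2n\equiv2rp\pmod m$. This implies that $p\mid n$, a contradiction.

The only possible cyclotomic factors of $f-\eps x^n$ are therefore $x-1$ and $x+1$. Neither is repeated once $n>|f'(\pm1)|$, and which of them occur depends only on $\eps$ and the parity of $n$, both of which are fixed. Taking $c$ to be the product of those that occur, the result follows from Theorem~\ref{thm:Sch}.
\end{proof}

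\begin{proof}[Proof of Corollary~\ref{cor:Turan}]
Apply Theorem~\ref{thm:main} to $f$ if $f(0)\ne0$, and to $f+1$ otherwise. In the excluded cases $f\in\{0,\pm1\}$, use the irreducible polynomials $\pm(x^{2^j}+1)$ instead. If $f(0)=0$ and $f(1)f(-1)\notin\{0,-4\}$, then one of $f+1$ and $f-1$ takes a value other than $\pm1$ at both $1$ and $-1$. Applying the theorem to this polynomial gives $c=1$.

To see that $2$ is best possible, take $f=x^9$. A non-zero polynomial within distance $1$ of $f$ is either $x^9\pm1$, which has two non-linear irreducible factors, or a multiple of $x$ of degree at least $9$. Neither has the required form.
\end{proof}

\end{document}
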